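\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\gw}{\mathsf{GW}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\whp}{\textsf{whp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The critical value of the contact process on Galton--Watson trees and random graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
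Nam, Nguyen and Sly showed that the survival threshold $\la_1$ of the contact process on a Galton--Watson tree is asymptotic to $1/\E\xi$ when the offspring distribution $\xi$ is concentrated around a large mean. We find the first-order asymptotics of $\la_1$ for \emph{every} offspring distribution of large mean. The answer is an explicit variational formula, and it gives a necessary and sufficient condition for $\la_1\sim1/\E\xi$. We also prove their conjecture that the survival time on the corresponding random graph passes from polynomial to exponential exactly at $\la_1$, whenever $\xi$ has an exponential moment on the scale $(\E\xi)^2$. This covers Erd\H os--R\'enyi graphs of any sufficiently large constant mean degree.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the contact process on a graph, introduced by Harris \cite{Har}, each vertex is healthy or infected. An infected vertex recovers at rate $1$ and passes the infection along each of its edges at rate $\la$. Let $\xi$ be an offspring distribution with mean $d\in(1,\infty)$, and start the process from the root of the Galton--Watson tree $\gw(\xi)$. The \emph{extinction-survival threshold} $\la_1(\xi)$ is the infimum of those $\la$ for which the infection lasts forever with positive probability.

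On regular trees $\la_1\sim1/d$ as $d\to\infty$, by the work of Pemantle \cite{Pem}. On random trees the large degrees matter. Huang and Durrett \cite{HD} and Bhamidi, Nam, Nguyen and Sly \cite{BNNS} together showed that $\la_1(\xi)>0$ exactly when $\xi$ has an exponential tail. Nam, Nguyen and Sly \cite{NNS} then proved that $d\la_1(\xi)\to1$ as $d\to\infty$, provided that, for fixed positive constants $c_\delta$,
\begin{equation}\label{eq:nns}
\P(\xi\ge(1+\delta)d)\le e^{-c_\delta d}\quad(0<\delta<1),\qquad \P(\xi\ge(1+a)d)\le e^{-c_1ad}\quad(a\ge1).
\end{equation}
They noted that the conclusion can fail without \eqref{eq:nns}, and left open the size of $\la_1(\xi)$ in general. Our first result determines it when $d$ is large. Put
\[
f(\beta)=\frac{e^\beta-1}{\beta},\quad f(0)=1,\qquad \Psi(\la,s)=\E\Big[\xi\,\big(\la f(\la^2\xi)\big)^s\Big],
\]
and define, with the convention $\sup\emptyset=0$,
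\[
\la_*(\xi)=\sup\big\{\la>0:\ \Psi(\la,s)\le1\text{ for some }s\in[0,1]\big\}.
\]

\begin{theorem}\label{thm:tree}
For every $\ep>0$ there is $d_0(\ep)$ such that every offspring distribution $\xi$ with finite mean $d\ge d_0(\ep)$ satisfies
\[
(1-\ep)\la_*(\xi)\le\la_1(\xi)\le(1+\ep)\la_*(\xi).
\]
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $\xi_k$ have finite means $d_k\to\infty$. Then $d_k\la_1(\xi_k)\to1$ if and only if
\begin{equation}\label{eq:iff}
\E\big[\xi_k\,e^{a\xi_k/d_k^2};\ \xi_k>\delta d_k^2\big]=o(d_k)\qquad\text{for all }a\in(0,1)\text{ and }\delta>0.
\end{equation}
\end{corollary}

\begin{remark}
Thus the relevant scale for the degrees is $d^2$, and concentration plays no part. For example, geometric distributions satisfy \eqref{eq:iff} but not \eqref{eq:nns}. Here are two cases in which \eqref{eq:iff} fails.
\begin{itemize}
\item If $\xi=d^2$ with probability $1/d$ and $\xi=0$ otherwise, then $\la_1\sim b/d$, where $b\approx0.747$ solves $e^{b^2}=1+b$.
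\item If $\xi$ is geometric with mean $M\ge d^3$ with probability $M^{-2}$ and $\xi=d$ otherwise, then $\la_1^2\sim\log M/(2M\log d)$. In this case one has to use an exponent $s<1$.
\end{itemize}
\end{remark}

We turn to the configuration model $\G(n,\mu)$ with degree distribution $\mu$. Let $\widetilde\mu$ be the size-biased distribution (Section \ref{sec:rg}), and let $T_{\la,n}$ be the survival time when all vertices are initially infected. The \emph{short- and long-survival thresholds} of \cite{NNS} are
\[
\la_c^-(\mu)=\lim_{\alpha\to\infty}\sup\{\la:\P(T_{\la,n}\le n^\alpha)\to1\},\qquad
\la_c^+(\mu)=\lim_{\alpha\to0}\inf\{\la:\P(T_{\la,n}\ge e^{\alpha n})\to1\}.
\]
Nam, Nguyen and Sly conjectured that, whenever $\widetilde\mu$ has mean $d>1$,
\begin{equation}\label{eq:conj}
\la_c^-(\mu)=\la_c^+(\mu)=\la_1(\widetilde\mu).
\end{equation}
They proved that all three quantities are asymptotic to $1/d$ under \eqref{eq:nns}, and that in general \cite[Theorem 5]{NNS}
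\begin{equation}\label{eq:known}
\la_c^+(\mu)\le\la_1(\widetilde\mu)\le\frac1{d-1}.
\end{equation}
Jahnel, L\"uchtrath and M\"onch \cite{JLM} later showed that the survival time is $e^{o(n)}$ for $\la<\la_1(\widetilde\mu)$, which gives the second equality in \eqref{eq:conj}. Hence Theorem \ref{thm:tree} also describes $\la_c^+$. Nguyen and Sly \cite{NS} estimated the polynomial exponent of $T_{\la,n}$ for small $\la$. To our knowledge, the first equality has been known only for random regular graphs, by Mourrat--Valesin \cite{MV} and Lalley--Su \cite{LS}, and in the degenerate case $\la_1=0$. Our second result proves it under a hypothesis much weaker than \eqref{eq:nns}.

\begin{theorem}\label{thm:graph}
There is an absolute constant $A$ with the following property. Suppose that $\xi\sim\widetilde\mu$ has mean $d\in(1,\infty)$ and that
\begin{equation}\label{eq:hyp}
\E\, e^{A\xi/d^2}\le2.
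\end{equation}
Then \eqref{eq:conj} holds. More precisely, $T_{\la,n}\le n^{1/2+o(1)}$ \whp\ for every $\la<\la_1(\widetilde\mu)$.
\end{theorem}

For large $d$, condition \eqref{eq:hyp} follows from \eqref{eq:nns}. So in the setting of \cite{NNS} the three thresholds are equal, and not only asymptotically equivalent.

\begin{corollary}\label{cor:ER}
For every sufficiently large constant $d$, the short- and long-survival thresholds of the Erd\H os--R\'enyi graph $\G_{\textsc{er}}(n,d/n)$ both equal $\la_1(\mathrm{Pois}(d))$. This number lies in $[\frac1{d+2},\frac1{d-1}]$.
\end{corollary}

We do not prove \eqref{eq:conj} in full. Condition \eqref{eq:hyp} forces $d\ge A$, and the first equality remains open for small $d$ and for heavier tails. For Erd\H os--R\'enyi graphs of arbitrary mean degree we can improve the bound $e^{o(n)}$ as follows.

\begin{theorem}\label{thm:alld}
If $d>1$ and $\la<\la_1(\mathrm{Pois}(d))$, then $T_{\la,n}\le\exp(n^{1/2+o(1)})$ \whp\ on $\G_{\textsc{er}}(n,d/n)$.
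\end{theorem}

\section{Preliminaries}

\subsection{The contact process and its Green function}
We use the graphical representation \cite[Part I]{Lig}, with recovery marks at rate $1$ on each vertex and arrows at rate $\la$ on each directed edge. A vertex \emph{fires} when an arrow leaves it while it is infected. We use monotonicity, self-duality and Harris's inequality for increasing events. We also use the BK inequality \cite{BG}: the probability that several connections are realized by disjoint infection paths is at most the product of their probabilities.

Let $X^x_t$ be the infected set on a graph $H$, started from the vertex $x$. For $\gamma\ge0$ put
\[
G_H^\gamma(x,z)=\int_0^\infty e^{-\gamma t}\,\P_{\textsc{cp}}(z\in X_t^x)\,dt,
\]
and omit $\gamma$ when it is $0$. This function is symmetric by self-duality. On an infinite graph it is the increasing limit of its values on finite subgraphs.

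In a tree with root $o$, let $\ch(x)$ be the set of children of $x$, let $T_x$ be the subtree rooted at $x$, and write $g^\gamma_x(z)=G^\gamma_{T_x}(x,z)$. Let $y$ be a proper descendant of $x$, with parent $y^-$. A union bound over the last arrow from $y^-$ to $y$ on an infection path gives
\begin{equation}\label{eq:last}
g^\gamma_x(z)\le\la\,g_x(y^-)\,g^\gamma_y(z)\qquad(z\in T_y).
\end{equation}

Let $\cC$ be the set of vertices ever infected from the root. Since an infection lasts for mean time $1$, we have $\P_{\textsc{cp}}(z\in\cC)\le g_o(z)$. On $\gw(\xi)$ with $d<\infty$, the expected number of vertices of depth $r$ reached by time $t$ is at most $(\la dt)^r/r!$. Hence, up to a null set, survival is the event $|\cC|=\infty$.

\subsection{Random graphs and the limiting tree}\label{sec:rg}
In $\G(n,\mu)$ the degrees are i.i.d.\ with law $\mu$, conditioned to have an even sum, and the half-edges are paired uniformly. Let $\bar\mu$ be the mean of $\mu$ and $\widetilde\mu(k-1)=k\mu(k)/\bar\mu$. Let $\cU$ be the tree whose root has $D\sim\mu$ children, each the root of an independent $\gw(\widetilde\mu)$ tree. The variable $D$ is stochastically dominated by $\xi+1$, where $\xi\sim\widetilde\mu$.

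The tree $\cU$ satisfies the mass-transport principle \cite{AL}: $\E\sum_wF(\cU,o,w)=\E\sum_wF(\cU,w,o)$ for every nonnegative isomorphism-invariant $F$. Finally, by Kim's theorem \cite[Theorem 1.1]{Kim}, a graph property that holds \whp\ for $\G(n,\mathrm{Pois}(d))$ also holds \whp\ for $\G_{\textsc{er}}(n,d/n)$.

\subsection{Notation}
The subscript \textsc{cp} indicates that the graph is fixed. Otherwise $\P$ and $\E$ average over both the graph and the process. Constants $c,C$ depend only on the parameters $\ep,\eta$ introduced below. Constants $B$ may also depend on $\la$ and the degree distribution, but never on $n$, on $\gamma$, or on the depth of a truncation. We write \whp\ for ``with probability tending to $1$ as $n\to\infty$''.

\section{Main concepts and ideas}

\subsection{Holding, splitting and the lower bound of Theorem \ref{thm:tree}}
When $\la$ is small, a vertex with $k$ children stays infected for total mean time about $f(\la^2k)$, because its children keep reinfecting it. So $\la f(\la^2k)$ is the expected number of infections it sends to a given child. The passage from these weights to $\la_*$ has the same form as the criterion of Lyons and Pemantle \cite{LP} for random walks in random environments on trees.

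To bound the Green function we use a device of \cite{BNNS,NNS}: a vertex is \emph{held} infected while there is activity below it. Used everywhere, this gives $e^{\la k}$ instead of $e^{\la^2k}$. As observed in \cite{NS}, one should disregard infections that do not come back. We do this by \emph{splitting} each quiet subtree into independent copies, one for each incoming infection, and holding the parent only until the last return. The outcome is a recursion for a single number per vertex, which has the correct exponent for degrees of all sizes.

\subsection{The second moment and Theorem \ref{thm:graph}}
Our bounds do not locate $\la_1$ exactly, and Theorem \ref{thm:graph} does not need them to. A soft argument shows that $\E|\cC|<\infty$ for all $\la<\la_1$. Under \eqref{eq:hyp}, the recursion and a tree-graph inequality in the style of Aizenman and Newman \cite{AN} upgrade this to $\E|\cC|^2<\infty$. An infection started in $\G(n,\mu)$ then meets a cycle with probability $O(1/n)$. So only a bounded number of starting points, in expectation, behave differently from the tree.

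\subsection{Strings of stars and the upper bound of Theorem \ref{thm:tree}}
A long-lived star sends many infections down the tree. Rounding the distance they travel to an integer can lose a power of $d$, which is too much. We therefore use a string of adjacent stars, whose lifetimes essentially multiply. Strings of stars also drive the lower bound on the survival time in \cite{NS}.

\subsection{Organization of the article}
Section \ref{sec:green} develops the recursion and proves the lower bound of Theorem \ref{thm:tree}. Section \ref{sec:moments} treats the moments of $|\cC|$, and Section \ref{sec:graph} proves the results on random graphs. Section \ref{sec:super} proves the upper bound of Theorem \ref{thm:tree} and Corollary \ref{cor:iff}.

\section{Green functions on trees}\label{sec:green}

\subsection{Deterministic recursions}
Fix $\la\in(0,1)$ and $\eta\in(0,\frac12]$, and put $K=\eta^{-1/2}$. On a finite rooted tree define, from the leaves upward,
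\begin{equation}\label{eq:rec}
\begin{aligned}
\Phi_x&=\prod_{y\in\ch(x)}\phi_y, &\qquad u_x&=\la\Phi_x\min\{\Phi_x^{1/2},K\},\\
b_x&=\min\{e^{u_x^2},1+u_x\}, & \phi_x&=b_x\min\{b_x^\eta,2\}.
\end{aligned}
\end{equation}
At a leaf, $\Phi_x=1$ and $u_x=\la$.

\begin{proposition}\label{prop:path}
If $x=x_0,x_1,\dots,x_r=z$ is a descending path, then
\begin{equation}\label{eq:path}
g_x(z)\le\Phi_z\prod_{i<r}\frac{\la\Phi_{x_i}}{\phi_{x_{i+1}}}.
\end{equation}
Moreover $\la^2\sum_{z\in T_x}g_x(z)^2\le u_x^2$.
\end{proposition}

\begin{proof}
Put $a_x=\prod_{y\in\ch(x)}b_y$ and $\hat g_x(z)=a_z\prod_{i<r}\la a_{x_i}/b_{x_{i+1}}$. Since $b\le\phi$, this is at most the right side of \eqref{eq:path}. We show by induction on the height of $T_x$ that $\la^2\sum_z\hat g_x(z)^2\le u_x^2$ and $g_x\le\hat g_x$.

Let $t_y=u_y^2/b_y^2$. For either value of $b_y$ we have $t_y\le\min\{1,\log b_y\}$. By induction,
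\[
\la^2\sum_z\hat g_x(z)^2\le\la^2a_x^2\Big(1+\sum_{y\in\ch(x)}t_y\Big).
\]
The bracket is at most $1+\log a_x\le\Phi_x$. It is also at most $K^2\prod_y\min\{b_y^\eta,2\}^2$. To see this, use $1+v\le K^2e^{2\eta v}$ for the sum over the children with $b_y^\eta\le2$, and $1+t_y\le2$ for each other child. These two bounds give the first claim.

For the second claim, let $\Sigma\subset T_x$ be the smallest subtree that contains the path and contains every child $y$ of a vertex of $\Sigma$ with $b_y=1+u_y$. We enlarge the process in two steps.

\emph{Splitting.} Whenever $w\in\Sigma$ fires at a child $y\notin\Sigma$, launch an independent contact process on $T_y$ started from $y$. This \emph{copy} sends infections to $w$, called \emph{returns}, at rate $\la$ while its vertex $y$ is infected. The split system dominates the contact process: let each infected vertex outside $\Sigma$ follow the clocks of the copy that infected it. Let $R_y$ be the time from the launch of a copy to its last return, with $R_y=0$ if there is none. By the Markov property, symmetry and induction,
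\[
\la\E_{\textsc{cp}} R_y\le\la\int_0^\infty\sum_{v\in T_y}\P_{\textsc{cp}}(v\in X^y_t)\,\la G_{T_y}(v,y)\,dt=\la^2\sum_vg_y(v)^2\le u_y^2.
\]

\emph{Holding.} Call a child of $w\in\Sigma$ \emph{idle} if it lies in $\Sigma$ and is healthy, or if it lies outside $\Sigma$ and none of its launched copies has a return still to come. Suppress every recovery mark of $w$ that occurs while some child is not idle. This only enlarges the process, and returns and upward arrows now have no effect. Each vertex $w\in\Sigma$ is infected during \emph{episodes}, which begin and end with all its children idle. Let $E_w$ be the mean length of an episode.

Suppose that $w$ is kept infected forever. Its children then evolve independently. A child $y\in\Sigma$ alternates between idle periods of mean $1/\la$ and episodes, so it is idle for a fraction $\pi_y=(1+\la E_y)^{-1}$ of the time. A child $y\notin\Sigma$ is an $M/G/\infty$ queue with service time $R_y$, so its idle fraction is $\pi_y=e^{-\la\E_{\textsc{cp}} R_y}\ge1/b_y$. The recovery marks of $w$ at which all children are idle occur at rate $\prod_y\pi_y$, and they cut time into independent episodes. Hence $E_w=\prod_y\pi_y^{-1}$.

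Working up from the bottom of $\Sigma$, and using $\la a_y\le u_y$, we get $E_w\le a_w$ for every $w\in\Sigma$ that is not a proper ancestor of $z$. We also get $\pi_y\ge1/b_y$ for every child $y$ off the path. While $x_i$ is kept infected, episodes of $x_{i+1}$ start at long-run rate $\la\pi_{x_{i+1}}$. By the renewal-reward theorem, the mean time that $z$ is infected during an episode of $x_i$ equals the same quantity for $x_{i+1}$ multiplied by
\[
\la\pi_{x_{i+1}}E_{x_i}\le\la a_{x_i}/b_{x_{i+1}}.
\]
Multiplying along the path gives $g_x(z)\le\hat g_x(z)$.
\end{proof}

At a typical vertex with $k$ children, \eqref{eq:path} charges about $e^{\la^2k}$. The next bound recovers the exact factor $f(\la^2k)$.

\begin{proposition}\label{prop:f}
Let $x$ have $k$ children, and put $\beta=\la^2k$ and $\delta=\sum_{y\in\ch(x)}(u_y^2-\la^2+\la^3)$. Then
\[
g_x(x)\le f(\beta)\big(1+\delta e^{\beta+\delta}\big).
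\]
\end{proposition}

\begin{proof}
Split all the children of $x$, and let $\tilde g\ge g_x(x)$ be the mean time that $x$ is infected in the split system. Holding shows that $\tilde g\le\exp(\sum_yu_y^2)\le e^{\beta+\delta}$.

Call the first return of a copy \emph{prompt} if it precedes the first recovery mark of $y$ in that copy. A copy has a prompt return with probability $\la/(1+\la)$, and the delay is then exponential with rate $1+\la$. Keep only prompt returns, and run time only while $x$ is infected. Let $i$ be one plus the number of pending prompt returns. Then $i$ increases by one at rate $\beta/(1+\la)\le\beta$. It decreases by one at rate $(1+\la)(i-1)+1\ge i$, because a recovery of $x$ uses up one pending return, or ends the process if there is none. The birth-death chain with rates $\beta$ and $i$ goes from $1$ to $0$ in mean time $\sum_{i\ge1}\beta^{i-1}/i!=f(\beta)$.

Per unit time of infection at $x$, the expected number of other returns launched is $\sum_y\la^2(g_y(y)-\frac1{1+\la})$. This is at most $\delta$, since $1\le g_y(y)$ and $\la^2g_y(y)^2\le u_y^2$. Decompose each infection path at the first return it uses that is not prompt. This gives $\tilde g\le f(\beta)+f(\beta)\delta\tilde g$, and the claim follows.
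\end{proof}

\subsection{Recursive moment estimate for Galton--Watson trees}
For $p\in(0,3]$ put
\[
m=e^{(1+2\eta)p\la^2},\qquad\psi=\la^{p\wedge2}\,\E[\xi m^\xi].
\]
Variables without a subscript refer to the root of $\gw(\xi)$ truncated at some depth $r$. For small $\la$, the value of $\phi$ at a leaf is $\phi_0=e^{(1+\eta)\la^2}$.

\begin{proposition}\label{prop:mom}
There is $c_0=c_0(\eta)>0$ such that, if $\la\le c_0$ and $\psi\le c_0$, then at every depth
\[
\E\phi^p\le1+(1+2\eta)p\la^2\le m,\qquad \E\phi^p-\phi_0^p\le C\psi p\la^2.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:rec}, $\phi$ is a continuous, increasing, piecewise smooth function of $\Phi\ge1$, and $d\log\phi/d\log\Phi\le C\min\{u^2,1\}$. Also $\phi\le2(1+u)$, $\Phi\ge u/(K\la)$ and $u\ge\la$. Therefore
\[
\frac{d(\phi^p)}{d(\Phi^p)}=\Big(\frac\phi\Phi\Big)^p\,\frac{d\log\phi}{d\log\Phi}\le C\la^p\Big(1+\frac1u\Big)^p\min\{u^2,1\}\le C\la^{p\wedge2}.
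\]
If the first bound holds at depth $r$, then at depth $r+1$,
\[
\E\phi^p-\phi_0^p\le C\la^{p\wedge2}\,\E[\Phi^p-1]\le C\la^{p\wedge2}\,\E[\xi m^\xi]\cdot2p\la^2\le C\psi p\la^2 .
\]
For small $\la$ we have $\phi_0^p\le1+(1+\frac32\eta)p\la^2$. This starts the induction, and closes it when $c_0$ is small.
\end{proof}

Whenever Proposition \ref{prop:mom} applies, \eqref{eq:path} and the independence of the subtrees hanging off a path give
\begin{equation}\label{eq:gen}
\E\sum_{z\text{ at depth }j}g_o(z)^p\le\big(\la^p\,\E[\xi m^\xi]\big)^j\,\E m^\xi .
\end{equation}

\subsection{The susceptibility}
Fix $\gamma\ge0$ and let $\chi_x=\sum_zg_x^\gamma(z)$. Repeating \eqref{eq:path} along a whole path loses a little at each step. We avoid this by returning to the true Green function as early as possible. Call $x$ \emph{cold} if $u_x\le\la^{1/2}$, and \emph{hot} otherwise. For small $\la$, cold vertices satisfy $\phi_x^3\le2$, and hot vertices satisfy
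\begin{equation}\label{eq:hot}
\phi_x\le4\la^{-1/2}u_x\le4K\la^{1/2}\Phi_x.
\end{equation}
Define recursively
\[
\hat\chi_x=\Phi_x\Big(1+\la\sum_{y\in\ch(x)}\frac{\tilde\chi_y}{\phi_y}\Big),\qquad
\tilde\chi_y=\begin{cases}\phi_y\chi_y&\text{if $y$ is cold,}\\ \hat\chi_y&\text{if $y$ is hot.}\end{cases}
\]
Then
\begin{equation}\label{eq:chi}
\chi_x\le\Phi_x+\la g_x(x)\sum_{y\in\ch(x)\text{ cold}}\chi_y+\la\sum_{y\in\ch(x)\text{ hot}}\frac{\Phi_x}{\phi_y}\hat\chi_y\le\hat\chi_x.
\end{equation}
Indeed, given $z$, look for the first cold vertex $y$ after $x$ on the path to $z$. If there is none, bound $g_x^\gamma(z)$ by \eqref{eq:path}. Otherwise apply \eqref{eq:last} at $y$, and bound $g_x(y^-)$ by \eqref{eq:path} unless $y^-=x$. These bounds sum to the middle expression.

\begin{lemma}\label{lem:hot}
Assume the hypotheses of Proposition \ref{prop:mom} with $p=q+1\in(1,3]$. At depth $r$, let $S_r=\E\chi$ and $H_r=\E[\phi^q\hat\chi;\ o\text{ hot}]$. Put $\theta=(4K\la^{1/2})^q\,\la\E[\xi m^\xi]$. If $\theta\le\frac12$, then $H_r\le B+4\theta S_r$ for all $r$.
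\end{lemma}

\begin{proof}
By \eqref{eq:hot} and the independence of the subtrees,
\[
H_{r+1}\le(4K\la^{1/2})^q\,\E\Big[\Phi^p\Big(1+\la\sum_{y\in\ch(o)}\frac{\tilde\chi_y}{\phi_y}\Big)\Big]\le\frac B2+\theta\,\E[\phi^q\tilde\chi].
\]
The last expectation is taken at depth $r$, and is at most $2S_r+H_r$. Since $H_0=0$ and $S_r$ is nondecreasing, the claim follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tree}: the lower bound}
Let $\ep\in(0,\frac12]$, and suppose that $\Psi(\la_0,s)\le1$ with $s\in[0,1]$. Since $f\ge1$, we have $\la_0\le\la_0^s\le1/d$. We show that $\E|\cC|<\infty$ at $\la=(1-\ep)\la_0$ when $d\ge d_0(\ep)$.

Take $\eta=\ep/4$ and any $p\in[(1+\ep/4)s,(1+\ep)s]$. Then
\begin{equation}\label{eq:mk}
m^k\le e^{(1-\ep/2)s\la_0^2k}\le Cf(\la_0^2k)^s .
\end{equation}
Hence $\E[\xi m^\xi]\le C\la_0^{-s}$ and $\psi\le Cd^{-\ep/4}$, so Proposition \ref{prop:mom} applies.

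\medskip\noindent\textbf{Case 1.} $s\le1-\ep/4$. Take $p=(1+\ep/4)s\le1$. Then $\P_{\textsc{cp}}(z\in\cC)\le g_o(z)^p$, and \eqref{eq:gen} is summable in $j$.

\medskip\noindent\textbf{Case 2.} $s>1-\ep/4$. Take $p=(1+\ep)s\ge1+\ep/2$ and $\gamma=0$. Now $\la\E[\xi m^\xi]\le C$, so Lemma \ref{lem:hot} applies with $\theta\le Cd^{-\ep/4}$.

Suppose that the root has $k$ children, put $\beta=\la^2k$, and fix a child $y$. If $y$ is cold, Propositions \ref{prop:path} and \ref{prop:f} bound $g_o(o)$ by
\[
\bar g=\min\Big\{2\prod_{y'\ne y}\phi_{y'},\ f(\beta)\big(1+\delta'e^{\beta+\delta'}\big)\Big\},\qquad\delta'=\la+\sum_{y'\ne y}(u_{y'}^2-\la^2+\la^3).
\]
This does not depend on $T_y$. We claim that for large $d$ and all $k\ge1$,
\begin{equation}\label{eq:gbar}
\E[\bar g\mid\xi=k]\le(1+\ep/2)f(\la_0^2k)^s.
\end{equation}
If $\beta\ge\beta_0(\ep)$, this follows from $\E[\bar g\mid \xi=k]\le2m^k$ and the first inequality in \eqref{eq:mk}.

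Let $\beta\le\beta_0$. From \eqref{eq:rec} we have $\min\{1,u^2-\la^2\}\le2(\phi^p-\phi_0^p)$, so Proposition \ref{prop:mom} gives $\E\min\{1,\delta'\}\le C(\la+\psi)$. Thus $\delta'\to0$ in probability as $d\to\infty$, uniformly in $k$ and in the law of $\xi$. Also $\E[\bar g^p\mid\xi=k]\le4m^k\le C$, so $\bar g$ is uniformly integrable and $\E[\bar g\mid\xi=k]\le f(\beta)+o(1)$. The function $\log f$ is convex and vanishes at $0$, and $s\la_0^2\ge\la^2$. Hence $f(\beta)\le f(\la_0^2k)^s$, which proves \eqref{eq:gbar}.

Take expectations in \eqref{eq:chi}, and use \eqref{eq:gbar} and Lemma \ref{lem:hot}:
\[
S_{r+1}\le B+(1+\ep/2)\,\la\la_0^{-s}\Psi(\la_0,s)\,S_r+CH_r\le B+(1-\ep/2+Cd^{-\ep/4})S_r.
\]
So $\E|\cC|\le\sup_rS_r<\infty$ for large $d$.

\medskip In both cases $\la_1\ge(1-\ep)\la_0$. Taking the supremum over $\la_0$ finishes the proof. \qed

\section{Total infections in the subcritical phase}\label{sec:moments}

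\subsection{The first moment}
The next lemma holds for all offspring distributions. Its proof embeds a branching process in unexplored subtrees, as in \cite[Section 7]{NNS} and \cite{Hua}.

\begin{lemma}\label{lem:first}
If $1<d<\infty$ and $\la<\la_1(\xi)$, then $\E|\cC|<\infty$ on $\gw(\xi)$.
\end{lemma}

\begin{proof}
Choose $\nu>0$ with $\la+\nu<\la_1$, and add independent \emph{extra} arrows at rate $\nu$. Let $\cC_R$ be the set infected without the extra arrows on the tree truncated at depth $R$. Put $t=(d-1)/(2d)$, and call $x\in\cC_R$ \emph{steady} if it has no recovery mark for time $t$ after its first infection.

At the first infection of $x$, its number of children and its future marks are independent of the past. So the expected number of children of steady vertices is $de^{-t}\E|\cC_R|\ge\frac{d+1}2\E|\cC_R|$. At most $|\cC_R|$ of these children lie in $\cC_R$. Each of the others receives an extra arrow during its parent's steady interval with probability $1-e^{-\nu t}$.

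The subtrees of the vertices infected in this way are disjoint, and neither their shapes nor their marks have been examined. Repeating the construction in each of them gives a Galton--Watson process of infected vertices for the rate $\la+\nu$. It cannot be supercritical, so
\[
\tfrac{d-1}2\,(1-e^{-\nu t})\,\E|\cC_R|\le1.
\]
Now let $R\to\infty$.
\end{proof}

\subsection{The second moment}

\begin{proposition}\label{prop:second}
Assume \eqref{eq:hyp} with $A$ large enough, and let $\la<\la_1(\widetilde\mu)$. Then on $\cU$ both $|\cC|$ and $\int_0^\infty|X^o_t|\,dt$ have finite second moments.
\end{proposition}

\begin{proof}
Jensen's inequality gives $d\ge A$, and then $\la\le2/d$ by \eqref{eq:known}. Take $\eta=\frac12$ and $p=3$. With $Y=\xi/d^2$ and $A\ge48$, we have $m^\xi\le e^{24Y}$ and $\psi\le4\E[Ye^{24Y}]\le16/A$. Also $\E[\xi^jm^\xi]<\infty$ for every $j$. In Lemma \ref{lem:hot} we have $q=2$ and $\theta=32\psi$. So for a large absolute constant $A$, Proposition \ref{prop:mom} and Lemma \ref{lem:hot} both apply.

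Fix $\gamma\in[0,1]$. Write $G=G^\gamma$ and $L_z=\int_0^\infty e^{-\gamma t}\mathbf 1\{z\in X_t^o\}\,dt$. Let $S^\gamma$ be the value of $\E\sum_zL_z$ on $\gw(\xi)$.

\medskip\noindent\textbf{Step 1: a tree-graph inequality.}
Consider infection paths from $(o,0)$ to $(z,t)$ and to $(z',t')$, and the last time at which they occupy the same vertex $w$. Either one of them ends at that time, or one of them takes an arrow to a neighbor $w'$ and they are disjoint afterwards. By the BK inequality,
\begin{align*}
\E_{\textsc{cp}}[L_zL_{z'}]\le{}&G(o,z)G(z,z')+G(o,z')G(z',z)\\
&+\la\sum_w\sum_{w'\sim w}G(o,w)\big[G(w,z)G(w',z')+G(w',z)G(w,z')\big].
\end{align*}
We have $G(z,z)\ge\frac12$, and $G(w,\cdot)\ge\frac\la{2+\la}G(w',\cdot)$ for $w'\sim w$. Hence
\[
\E_{\textsc{cp}}[L_zL_{z'}]\le B\sum_w(1+\deg w)\,G(o,w)G(w,z)G(w,z').
\]
On $\cU$, the mass-transport principle and the symmetry of $G$ now give
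\begin{equation}\label{eq:tg}
\E\sum_zL_z^2\le B\,\E\Big[(1+D)\chi_o\sum_zG(o,z)^2\Big],\qquad \E\Big(\sum_zL_z\Big)^2\le B\,\E\big[(1+D)\chi_o^3\big].
\end{equation}

\noindent\textbf{Step 2: the first moment.}
On $\gw(\xi)$ truncated at depth $r$, put $M_j(r)=\E[\phi^{3-j}\tilde\chi^j]$ for $j=1,2,3$. Lemma \ref{lem:hot} gives $M_1(r)\le2S_r+H_r\le B+4S^\gamma$.

On $\cU$ truncated at depth $r+1$, we have $\chi_o\le\hat\chi_o$ and $\sum_zG(o,z)^2\le K^2\Phi_o^2$. Conditioning on $D$ gives $\E[(1+D)\Phi_o^2\hat\chi_o]\le B(1+M_1(r))$. Letting $r\to\infty$ in the first part of \eqref{eq:tg}, we obtain
\begin{equation}\label{eq:L2}
\E\sum_zL_z^2\le B(1+S^\gamma)
\end{equation}
on $\cU$. The same bound holds on $\gw(\xi)$, since the root of $\cU$ infects a child within unit time with positive probability.

Now work on $\gw(\xi)$ with $\gamma>0$. By Lemma \ref{lem:first}, $S^\gamma\le\E|\cC|/\gamma<\infty$. The variable $L_z$ vanishes for $z\notin\cC$, so Cauchy--Schwarz and \eqref{eq:L2} give
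\[
(S^\gamma)^2\le B\,\E|\cC|\,(1+S^\gamma).
\]
Hence $S^\gamma$ is bounded uniformly in $\gamma$, and $S^0<\infty$.

\medskip\noindent\textbf{Step 3: higher moments.}
Take $\gamma=0$, so that $M_1(r)$ is bounded. Every vertex satisfies $\phi_x\le C\Phi_x$ and $\tilde\chi_x\le2\hat\chi_x$. Therefore
\[
M_j(r+1)\le C\,\E\Big[\Phi^3\Big(1+\la\sum_{y\in\ch(o)}\frac{\tilde\chi_y}{\phi_y}\Big)^j\Big].
\]
Expand the power and condition on $\xi$. A child that appears $i\ge1$ times in a term contributes $\la^iM_i(r)$, and every other child contributes at most $m$. Only the terms involving a single child $j$ times contain $M_j(r)$. So for $j=2,3$,
\[
M_j(r+1)\le C\psi M_j(r)+B\Big(1+\sum_{i<j}M_i(r)\Big)^j.
\]
For large $A$ we have $C\psi\le\frac12$, so $M_2(r)$ and $M_3(r)$ are bounded. The same expansion at the root of $\cU$ shows that $\E[(1+D)\chi_o^3]<\infty$. By \eqref{eq:tg}, $L=\sum_zL_z=\int_0^\infty|X_t^o|\,dt$ has a finite second moment.

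Finally, the first infections of the successive vertices of $\cC$ last for independent exponential times of mean $1$. Hence $\P(|\cC|\ge j)\le\P(L\ge j/2)+e^{-cj}$, and $\E|\cC|^2<\infty$.
\end{proof}

\section{Short survival on random graphs: proof of Theorem \ref{thm:graph}}\label{sec:graph}

Let $\mu$ have an exponential tail, and let $X_t$ be the process on $\G(n,\mu)$ started with all vertices infected. Fix $\kappa>0$. Let $\cE$ be the event that the total degree is at least $n\bar\mu-\kappa\sqrt n$ and all degrees are at most $\log^2n$. Then $\liminf_n\P(\cE)\to1$ as $\kappa\to\infty$. In this section $B$ may depend on $\kappa$.

For the process on $\cU$, let $q_n(t)$ be the probability that it is alive at time $t$ and that the vertices infected by then number at most $\sqrt n$ and have degrees at most $\log^2n$.

\subsection{Comparison with the tree}

\begin{lemma}\label{lem:compare}
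For large $n$ and all $t$, we have $\E[|X_t|;\cE]\le B\,\E[|\cC|^2\wedge n]+Bn\,q_n(t)$, where $\cC$ refers to $\cU$.
\end{lemma}

\begin{proof}
By duality and exchangeability, the left side equals $n\P(X_t^1\ne\emptyset,\cE)$. Run the process from vertex $1$, and pair a half-edge only when its vertex first fires along it. A pairing is a \emph{collision} if the partner belongs to a vertex already discovered. Until the first collision, and given the degrees of the discovered vertices, the process evolves exactly as on $\cU$.

Let $j\le\sqrt n$. Consider the event that $\cE$ holds, vertex $1$ has degree $k_0$, and the first $j$ pairings discover new vertices of degrees $k_1,\dots,k_j$. Summing over the labels of these vertices, its probability is at most
\[
B\mu(k_0)\prod_{i=1}^j\frac{nk_i\mu(k_i)}{n\bar\mu-(\kappa+2)\sqrt n}\le B\mu(k_0)\prod_{i=1}^j\widetilde\mu(k_i-1).
\]
The first constant accounts for the parity conditioning. So on $\cE$, a collision-free history with at most $\sqrt n$ pairings is at most $B$ times as likely as on $\cU$.

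Let $V_j$ be the total degree of the first $j$ discovered vertices. On $\cE$, the $j$th pairing is a collision with conditional probability at most $BV_j/n$. Therefore
\[
\P(X^1_t\ne\emptyset,\cE)\le Bq_n(t)+B\,\P(|\cC|>\sqrt n)+\frac Bn\sum_{j\le\sqrt n}\E[V_j;\,|\cC|\ge j],
\]
where the right side is computed on $\cU$. There $V_j$ can be realized as a sum of $j$ independent variables with exponential tails. Hence $\E[V_j;|\cC|\ge j]\le Bj\,\P(|\cC|\ge j)+Be^{-j/B}$, and the claim follows.
\end{proof}

\subsection{Proofs of the results on random graphs}
We conclude by paying for the simultaneous recovery of the few vertices still infected, as in \cite{JLM}. For large $n$, an infected vertex of degree at most $\log^2n$ recovers within unit time, before firing, with probability at least $(\log n)^{-3}$. These events are independent for different vertices.

So if a graph in $\cE$ satisfies $\E_{\textsc{cp}}|X_t|\le N$, the process is extinct at time $t+1$ with probability at least $\frac12(\log n)^{-6N}$. By monotonicity this holds from any initial state, and hence
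\begin{equation}\label{eq:kill}
\E_{\textsc{cp}}T_{\la,n}\le2(t+1)(\log n)^{6N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $\la<\la_1(\widetilde\mu)$ and $t=\sqrt n$. The survival time on $\cU$ is at most $\int_0^\infty|X^o_s|\,ds$, so Proposition \ref{prop:second} gives $q_n(t)\le B/n$. By Lemma \ref{lem:compare} and Proposition \ref{prop:second}, $\E[|X_t|;\cE]\le B$.

By Markov's inequality, \eqref{eq:kill} holds with $N=\sqrt{\log n}$ with probability at least $\P(\cE)-o(1)$. Since $\kappa$ is arbitrary, $T_{\la,n}\le n^{1/2+o(1)}$ \whp. Thus $\la_1(\widetilde\mu)\le\la_c^-(\mu)\le\la_c^+(\mu)$, and \eqref{eq:known} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ER}]
If $\mu=\mathrm{Pois}(d)$, then $\widetilde\mu=\mu$, and \eqref{eq:hyp} holds for large $d$. The equality of the thresholds follows from Theorem \ref{thm:graph} and Kim's theorem, and the upper bound is \eqref{eq:known}.

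For the lower bound take $\la=1/(d+2)$. Proposition \ref{prop:mom} with $p=2$ and $\eta=\frac14$ gives $\E\phi\le1+\frac32\la^2$. By \eqref{eq:path}, the mean of $\sum_zg_o(z)$ over the $j$th generation is at most $B\rho^j$, where
\[
\rho=\la\,\E\big[\xi(1+\tfrac32\la^2)^{\xi-1}\big]=\la d\,e^{3d\la^2/2}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alld}]
For $\mu=\mathrm{Pois}(d)$ the tree $\cU$ is $\gw(\mu)$, so $\E[|\cC|^2\wedge n]\le B\sqrt n$ by Lemma \ref{lem:first}. The recovery argument above gives $q_n(t)\le(1-(\log n)^{-3\sqrt n})^{\lfloor t\rfloor}$, which is at most $1/n$ for $t=n^{\sqrt n}$. By Lemma \ref{lem:compare}, \eqref{eq:kill} holds with this $t$ and $N=\sqrt n\log n$, with probability at least $\P(\cE)-o(1)$. Let $\kappa\to\infty$ and apply Kim's theorem.
\end{proof}

\section{Supercritical phase: the upper bound of Theorem \ref{thm:tree}}\label{sec:super}

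Fix $\ep\in(0,\frac12]$ and assume that $d\ge d_0(\ep)$. Since $\la_*\le1/d$, we may take $\la_0\in(\la_*,2/d]$. Put
\[
\la=(1+\ep)\la_0,\qquad\ell=\log(1/\la_0).
\]
We will show that $\E|\cC|=\infty$ at rate $\la$. By Lemma \ref{lem:first}, this implies $\la_1\le(1+\ep)\la_0$.

\subsection{Stars}
Consider a star with $k'=k-1$ leaves. Put $\beta=\la_0^2k$, $\tau=e^{(1+3\ep/2)\beta}$ and $\eta=\ep/50$. Call the star \emph{full} if its center and at least $(1-\eta)\la k'$ leaves are infected. The proof of part (a) below follows the method of \cite{CD,HD}.

\begin{lemma}\label{lem:star}
If $\beta\ge\beta_1(\ep)$, the following hold.
\begin{enumerate}
\item[(a)] Started from a full state, the center is infected for total time less than $t$ with probability at most $(1+t)/\tau$.
\item[(b)] If the center is infected at time $0$, then for each $t\in[C,\tau/4]$ the star is full at time $t$ with probability at least $c$.
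\item[(c)] If the center is infected at time $0$ and $t\le\min\{\tau/4,1/\la\}$, then it fires along a given additional edge by time $t$ with probability at least $c\la t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Run time only while the center is infected, and let $j$ be the number of infected leaves. Then $j$ increases by one at rate $\la(k'-j)$ and decreases by one at rate $j$. In addition, at rate $1$ the center recovers and $Z$ leaves are lost before it is reinfected, where $\P(Z\ge i)=(1+\la)^{-i}$. The process dies if $Z\ge j$.

Let $\nu=(1-\eta)\la$ and $V=(1+\nu)^{-j}$, with $V=1$ after extinction. Since $\E(1+\nu)^Z=1/\eta$, the drift of $V$ before extinction is at most
\[
V\Big[-\nu\Big(\frac{\la(k'-j)}{1+\nu}-j\Big)+\frac1\eta\Big].
\]
If $j\le(1-\eta)\la k'$, the inner bracket is at least $\eta\la k'/2$, so the drift is negative for large $\beta$. If $j\ge(1-\eta)\la k'$, both $V$ and its drift are at most
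\[
(j\nu+1/\eta)\,e^{-(1-\eta)j\nu}\le Ce^{-(1-4\eta)\la^2k'}\le1/\tau.
\]
Hence $\E V_t\le(1+t)/\tau$, which proves (a).

(b) Let $t_1=\log(4/\eta)$. If the center stays infected through an interval of length at least $t_1$, then at its end the leaves are infected independently with probability at least $(1-\eta/2)\la$. The star is then full with probability at least $\frac12$. By (a), for $t\in[t_1+1,\tau/4]$ it follows that, with probability at least $c$, the center is infected at some time after $t-t_1-1$.

While the center is healthy, each infected leaf waits an exponential time of rate $1+\la$ and then independently fires or recovers. So from any state, given that the center is ever infected, this happens within unit time with probability at least $1-e^{-1}$. Thus, with probability at least $c$, the center is infected at some time in $[t-t_1-1,t-t_1]$. With probability at least $c$ it then has no recovery mark until $t$ and the star is full at time $t$.

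(c) By (b), the center is infected at each time in $[0,t]$ with probability at least $c$. So its time of infection $L\le t$ during $[0,t]$ has mean at least $ct$, and $\E[1-e^{-\la L}]\ge\la\E L/2$.
\end{proof}

Call $k$ \emph{large} if $\la_0^2k>(1-\ep/2)\ell$. Put $\omega(k)=\la_0$ if $k$ is large, and $\omega(k)=\la_0f(\la_0^2k)$ otherwise. Then
\begin{equation}\label{eq:omega}
\la_0\le\omega(k)\le\la_0^{\ep/2}.
\end{equation}

\begin{lemma}\label{lem:step}
An infected vertex with $k$ children infects a given child within time $1/\la$ with probability at least $(1+\ep/2)\omega(k)$.
\end{lemma}

\begin{proof}
If $k$ is large, it suffices that the vertex fires at the child before recovering. This happens in time with probability $(1-o(1))\la$. If $k$ is not large and $\beta\ge\beta_2(\ep)$, Lemma \ref{lem:star}(c) gives the bound $c\min\{\la\tau/4,1\}\ge2\omega(k)$.

For $\beta\le\beta_2$ it suffices, by compactness, to consider $\la\to0$ with $\la^2k\to\beta'<\infty$. Use the other children as leaves, and keep only the first infection of each leaf and its prompt return. During a fixed interval $[0,t]$, a vanishing fraction of the leaves is touched. So prompt returns are launched at a rate tending to $\beta'$ while the center is infected, and their delays converge to exponentials of mean $1$. As in the proof of Proposition \ref{prop:f}, the center of the limiting system is infected for total mean time $f(\beta')$. Letting $t\to\infty$, the probability in question is at least $(1-o(1))\la f(\beta')$, which is enough.
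\end{proof}

\subsection{Strings of stars}
Let $J=\lceil16/\ep\rceil$, let $k$ be large, and put $N=(\la_0e^{(1+\ep)\beta})^J$ with $\beta=\la_0^2k$. Since $\beta>(1-\ep/2)\ell$, we have $\la_0e^{(1+\ep)\beta}\ge\la_0^{-\ep/4}$ and $N\ge\la_0^{-4}$. Write $\xi_z$ for the number of children of $z$.

\begin{lemma}\label{lem:string}
Let $x_1,\dots,x_J,z_0,\dots,z_r$ be a descending path such that $\xi_{x_i}\ge k$ for all $i$ and $\prod_{i<r}\omega(\xi_{z_i})\ge1/N$. Then the process started from $x_1$ infects $z_r$ with probability at least $c$.
\end{lemma}

\begin{proof}
Let $H$ consist of the path $x_1,\dots,x_J$ together with $k-1$ children of each $x_i$ that are off the given path. Run the process on $H$, and divide time into windows of length $t=\beta^3/\la$. Note that
\begin{equation}\label{eq:window}
\tau/t\ge N^{1/J}\,e^{\ep\beta/2}/\beta^3 .
\end{equation}

Suppose that some center is infected. Apply Lemma \ref{lem:star}(c) at most $J$ times, and then Lemma \ref{lem:star}(b). This shows that each of the following $J+1$ increasing events has probability at least $c$: the vertex $x_J$ fires at $z_0$ within time $J/\la$; the $i$th star is full at time $(J+1)/\la$. By Harris's inequality they all occur with probability at least $c$. We call this a \emph{success}.

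From an arbitrary state, with probability at least $1-Jke^{-4\beta}\ge\frac12$ every leaf has a recovery mark within time $4\beta$. In that case either the process has died or some center has been infected. So a trial of duration at most $4\beta+(J+1)/\la$ ends in extinction or success with probability at least $c$. A window has room for $c\beta^2$ trials. Hence the probability of surviving a given window without a success is at most $e^{-c\beta^2}$.

After a success, let the $J$ stars evolve separately. They are independent, so by Lemma \ref{lem:star}(a) they all die within time $2t$ with probability at most $(3t/\tau)^J$. By \eqref{eq:window},
\[
e^{-c\beta^2}+(3t/\tau)^J=o(1/N)\qquad\text{as }d\to\infty.
\]
The process survives the first window with probability at least $c$, by Lemma \ref{lem:star}(b). A union bound now shows that, with probability at least $c/2$, each of the first $2\lceil N\rceil$ windows contains a success.

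By \eqref{eq:omega}, $r\le C\beta$, so $r/\la\le t$. By Lemma \ref{lem:step}, an infection of $z_0$ reaches $z_r$ within time $t$, inside $T_{z_0}$, with probability at least $1/N$. Given the process on $H$ and its arrows to $z_0$, the attempts made in odd-numbered windows are independent. One of them succeeds with probability at least $1-e^{-1}$.
\end{proof}

\subsection{Finishing the proofs of Theorem \ref{thm:tree} and Corollary \ref{cor:iff}}

\begin{proof}[Proof of Theorem \ref{thm:tree}: the upper bound]
Let $\Psi_-(s)=\E[\xi\,\omega(\xi)^s]$. Suppose first that $(1+\ep/2)\Psi_-(1)\ge1$. By Lemma \ref{lem:step} and the strong Markov property, each generation contains at least one vertex of $\cC$ in expectation. So $\E|\cC|=\infty$.

Otherwise, since $\Psi_-(0)=d$, there is $s\in(0,1)$ with $\Psi_-(s)=(1+\ep/2)^{-1}$. Then $d\la_0^s\le1$, that is, $s\ell\ge\log d$. Because $\la_0>\la_*$ we have $\Psi(\la_0,s)>1$, and so
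\begin{equation}\label{eq:plus}
\la_0^s\,\E\big[\xi e^{s\la_0^2\xi};\ \xi\text{ large}\big]\ge\ep/3 .
\end{equation}
It follows that some large $k$, with $\beta=\la_0^2k$, satisfies
\begin{equation}\label{eq:Q}
Q:=\E[\xi;\ \xi\ge k]\ge\la_0^{-s}e^{-(1+\ep/4)s\beta}.
\end{equation}
Indeed, if none did, integration by parts would bound the left side of \eqref{eq:plus} by $(1+4/\ep)e^{-\ep s\ell/8}\le Cd^{-\ep/8}$. Fix this $k$ and the corresponding $N$.

Put $s'=(1-\ep/4)s$. By \eqref{eq:omega}, $\Psi_-(s')\ge d^{\ep^2/8}\Psi_-(s)\ge1$. Starting from a vertex $z_0$, follow each descending path until the product $\Pi=\prod_{i<r}\omega(\xi_{z_i})$ first falls to $1/(\la_0N)$ or below. By \eqref{eq:omega}, this takes a bounded number of steps and the final value satisfies $\Pi\ge1/N$. Replacing a vertex by its children multiplies its expected contribution to $\sum\Pi^{s'}$ by $\Psi_-(s')\ge1$. Hence the sum of $\Pi^{s'}$ over the stopped paths has mean at least $1$, and the expected number of stopped paths is at least $(\la_0N)^{s'}$.

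Call a descending path a \emph{block} if it consists of $J$ vertices with at least $k$ children each, followed by a stopped path. The expected number of blocks starting at the root is at least $Q^J(\la_0N)^{s'}$. By \eqref{eq:Q}, the logarithm of this number is at least
\[
Js\big[\ell-(1+\ep/4)\beta\big]+s'\big[J(1+\ep)\beta-(J+1)\ell\big]\ge s\Big(\frac{J\ep\beta}4-\ell\Big)\ge s\ell\ge\log d.
\]
By Lemma \ref{lem:string}, the expected number of infected endpoints of blocks is at least $cd\ge1$.

The subtrees at these endpoints are disjoint, and each has law $\gw(\xi)$ given the degrees along its block. By the strong Markov property, for every $j$ the expected number of infected endpoints of $j$ consecutive blocks is at least $1$. These sets of endpoints are disjoint for different $j$, so again $\E|\cC|=\infty$.

Thus $\la_1\le(1+\ep)\la_0$, and we let $\la_0\downarrow\la_*$.
\end{proof}

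\begin{proof}[Proof of Corollary \ref{cor:iff}]
We omit the index $k$. By Theorem \ref{thm:tree} we may replace $\la_1$ by $\la_*$, and we know that $\la_*\le1/d$. Assume \eqref{eq:iff} and let $b\in(0,1)$. Then
\[
\Psi(b/d,1)\le bf(\delta)+d^{-1}\,\E\big[\xi e^{b^2\xi/d^2};\ \xi>\delta d^2\big].
\]
This is less than $1$ for small $\delta$ and large $d$. Hence $d\la_*\to1$.

Conversely, suppose that $d\la_*\to1$. Choose $\la=(1-o(1))/d$ and $s\le1$ with $\Psi(\la,s)\le1$. From $d\la^s\le1$ we get $s\to1$. From $\la\le\la^s$ we get
\[
\E\big[\xi\,(f(\la^2\xi)^s-1)\big]\le\la^{-1}-d=o(d).
\]
For fixed $a\in(0,1)$ and $\delta>0$, and for large $d$, we have $f(\la^2\xi)^s-1\ge c(a,\delta)e^{a\xi/d^2}$ whenever $\xi>\delta d^2$. This gives \eqref{eq:iff}.
\end{proof}

\end{document}
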